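# A Fixed Priority List Is Optimal for Deterministic Online Matching of Reusable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goyal, Iyengar and Udwani gave a randomized algorithm for online matching of reusable resources with competitive ratio $1-1/e-O(\sqrt{\log c/c})$, where $c$ is the smallest capacity. It must know the usage distributions. We show that one fixed priority list of the units achieves $1-(1+1/c)^{-c}\ge 1-1/e-1/(2ec)$ for arbitrary unknown distributions. This is the optimal deterministic ratio for every $c$. The same rule is asymptotically optimal for assortments with multi-unit demand. With randomization we obtain exactly $1-1/e$ at every capacity when durations have decreasing failure rate. For unit capacities, equal rewards and arbitrary known distributions, we raise the best known ratio from $0.5119$ to $0.5225$.

## 1. Model and results

### 1.1 Model

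Resource $i$ has $c_i$ identical units, a reward $r_i>0$, and a duration law on $[0,\infty]$ with tail $\bar F_i(u)=\Pr[D>u]$. Put $c=\min_i c_i$.

Requests $t=1,\dots,T$ arrive at times $a_1\le\dots\le a_T$. The sequence is fixed in advance by an adversary. Request $t$ reveals a set $I_t$ of compatible resources and may be given one free unit of some $i\in I_t$, which earns $r_i$. Each use has an independent duration $D$. A unit given to request $s$ is unavailable to request $t>s$ as long as $D>a_t-a_s$.

ALG denotes the expected reward of the online algorithm. OPT denotes that of the best *clairvoyant* policy, which knows all requests and distributions but does not see a duration before starting the use.

Define
$$K_i(s,t)=\bar F_i(a_t-a_s)\quad(s<t),\qquad K_i(t,t)=1 .$$
Let LP be the maximum of $\sum_{i,t}r_ix_{it}$ over $x\ge0$, supported on pairs with $i\in I_t$, subject to
$$\sum_i x_{it}\le1\quad\text{for all }t,\qquad \sum_{s\le t}K_i(s,t)\,x_{is}\le c_i\quad\text{for all }i,t. \tag{1}$$
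The matching probabilities of any clairvoyant policy satisfy (1), because the second sum is the expected number of units in use just after request $t$. Hence $\mathrm{OPT}\le\mathrm{LP}$.

Write
$$\alpha_c=1-(1+1/c)^{-c}.$$
This increases with $c$. Since $(1+1/c)^{c+1/2}\ge e$, we have $\alpha_c\ge1-1/e-1/(2ec)$.

### 1.2 Best previous results

**Upper bounds.** Non-reusable resources are the case $D=\infty$. Already there, with equal rewards and all capacities equal to $c$, no deterministic algorithm has ratio above $\alpha_c$ (Kalyanasundaram and Pruhs [12]). No randomized algorithm has ratio above $1-1/e$, for unit capacities [13] or arbitrarily large ones [14].

**Arbitrary distributions.** Greedy is $1/2$-competitive [9]. The main theorem of Goyal, Iyengar and Udwani [10] gives $1-1/e-O(\sqrt{\log c/c})$ with a randomized algorithm that knows the distributions. It extends to assortments with multi-unit demand, with $c$ replaced by the capacity-to-demand ratio $\gamma$.

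They also introduced a deterministic, distribution-oblivious rule, Rank Based Allocation (RBA). They analyzed it only for matching and only for special families of distributions, obtaining for example a loss of $O(c^{-1/2})$ for exponential durations. They left open whether any deterministic algorithm approaches $1-1/e$ in general, and whether RBA works beyond matching.

**Deterministic algorithms.** Chowdhury [6] obtained $\alpha_c$ for deterministic durations. For random durations his bound is $1-(1+\kappa/c)^{-c}$, where $\kappa\le1$ measures the regularity of the distribution. He shows that this type of analysis cannot exceed $1/2$ for memoryless durations.

**Unit capacities.** For one common deterministic duration, Cheng [5] obtained $1-1/e$, improving on Delong et al. [7]. For arbitrary distributions, Bei, Tang and Wu [3] obtained $0.511966$ for equal rewards, and $0.500034$ for general rewards given sampling access to the distributions.

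For geometric durations with return probability at least $p$, greedy achieves $(1+p)/2$ [2]. For a common distribution on $\{0,\infty\}$, the ratio $1-1/e$ follows from [11] by a reduction in [10].

### 1.3 New results

Number the units of resource $i$ by $k=1,\dots,c_i$ and give them the prices
$$p_{ik}=r_i\Big(1-(1+1/c_i)^{\,k-1-c_i}\Big). \tag{2}$$

> **Priority rule.** Sort all units once by decreasing price, breaking ties in a fixed way. Give each request the first free compatible unit in the list.

This is RBA with the classical finite-capacity prices [12, 4], which are also used in [6].

**Theorem 1 (main result).** For arbitrary rewards, capacities and duration laws, and every $x$ satisfying (1), the priority rule has
$$\mathrm{ALG}\ \ge\ \sum_i\alpha_{c_i}\,r_i\sum_t x_{it}.$$
In particular, $\mathrm{ALG}\ge\alpha_c\,\mathrm{LP}\ge\big(1-\frac1e-\frac1{2ec}\big)\mathrm{OPT}$.

By [12], $\alpha_c$ is therefore the exact deterministic competitive ratio for every $c$. Compared with [10], the loss falls from $O(\sqrt{\log c/c})$ to at most $1/(2ec)$, and neither randomization nor knowledge of the distributions is needed. Compared with [6], the regularity parameter disappears. Already $\alpha_2=5/9$.

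**Theorem 2 (assortments and multi-unit demand).** Consider the general model of [10], recalled in Section 4, with $\gamma\ge2$. For arbitrary unknown duration laws, the natural deterministic extension of the priority rule has competitive ratio at least
$$1-1/e-8\,(2\ln\gamma/\gamma)^{1/3}.$$

The limit is optimal. The convergence is slower than in [10], but the algorithm uses no randomness and knows neither the distributions nor $\gamma$.

A law has *decreasing failure rate* (DFR) if, for each $h\ge0$, the ratio $\bar F(u+h)/\bar F(u)$ is nondecreasing in $u$ on $\{u\ge 0:\bar F(u)>0\}$. Examples are exponential laws, Weibull and gamma laws with shape at most one, and mixtures of these with each other and with atoms at $0$ and $\infty$. For integer arrival times the condition is needed only for integers $u,h$, so geometric laws also qualify.

**Theorem 3 (no loss for DFR durations).** If all duration laws are DFR, a random priority list that does not depend on the laws achieves $\mathrm{ALG}\ge(1-1/e)\,\mathrm{LP}$, for all rewards and all capacities.

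This is optimal, since $D=\infty$ is DFR.

**Theorem 4 (unit capacities).** For equal rewards, arbitrary known duration laws and all capacities, including $c=1$, there is a randomized online algorithm with
$$\mathrm{ALG}\ge\Big(\frac12+\frac1{6e^2}\Big)\mathrm{LP}\ge 0.5225\,\mathrm{LP}.$$

Unlike the equal-reward algorithm of [3], this algorithm uses the distributions. We make no claim about its running time.

**The main idea.** It was observed in [10], and is also used in [3], that the set of requests reaching a unit in a priority list does not depend on that unit's own durations. The analysis of [10] charges a request to the units that are *busy* when it arrives. Whether a unit is busy does depend on its own durations. We instead charge a request only to the units that it *reaches*. If it does not reach a unit, it has already been served at a price at least as high, and no charge is needed.

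## 2. Two lemmas

### 2.1 A single unit

Fix a resource and drop its index. For $S\subseteq[T]$, let $f(S)$ be the expected number of uses of one unit that accepts every request of $S$ that finds it free. For $y\in\mathbb R_{\ge0}^T$, write
$$y(S)=\sum_{t\in S}y_t,\qquad L_y(t)=\sum_{s\le t}K(s,t)\,y_s .$$

**Lemma 5.** For every $S\subseteq[T]$, $y\ge0$ and $M\ge 0$:

1. If $L_y(t)\le M$ for all $t\in S$, then $y(S)\le Mf(S)$.
2. If $L_y(t)\ge M$ for all $t\in S$, then $y([T])\ge Mf(S)$.

*Proof.* Define $\theta_s$ for $s\in S$, backwards in time, by
$$\theta_s=1-\sum_{t\in S,\,t>s}K(s,t)\theta_t .$$
We claim that $\theta\ge0$ and that
$$\sum_{t\in S,\,t\ge s}K(s,t)\theta_t\le1\quad\text{for all }s\in[T],\text{ with equality for }s\in S. \tag{3}$$
Equality on $S$ holds by definition. For the rest, use backward induction on $s$. Let $s'$ be the first element of $S$ after $s$. We have $K(s,t)\le K(s',t)$ for $t\ge s'$, and these $\theta_t$ are nonnegative by induction. Therefore
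$$\sum_{t\in S,\,t>s}K(s,t)\theta_t\le\sum_{t\in S,\,t\ge s'}K(s',t)\theta_t=1 .$$
If $s'$ does not exist, the left side is $0$. This gives $\theta_s\ge0$ for $s\in S$ and gives (3) for $s\notin S$.

Let $m_s$ be the probability that the unit accepts $s$, so $m_s=0$ outside $S$. Just after a request $t\in S$, the unit is occupied by exactly one use, which may be $t$ itself. Hence $L_m(t)=1$ on $S$. By (3),
$$\sum_{t\in S}\theta_t=\sum_{t\in S}\theta_tL_m(t)=\sum_{s\in S}m_s=f(S).$$
For any $y\ge0$, exchanging sums and using (3) gives
$$y(S)\le\sum_{t\in S}\theta_tL_y(t)\le y([T]).$$
Both statements follow. ∎

Part 1 is an LP version of the coupling comparisons in [10, 3].

*Remark.* Part 2 proves, for every distribution, the "perturbation property" conjectured in [10]. Suppose a unit is offered a set $S_0$, and is free with probability less than $\varepsilon<1$ at each request of $S$. Taking $y$ to be its acceptance probabilities gives $f(S)\le f(S_0)/(1-\varepsilon)$.

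### 2.2 List algorithms

A *list algorithm* is specified by three things:

- an order of all the units;
- a price $p_j\in[0,r_i]$ for each unit $j$ of each resource $i$;
- for each request, a set of *eligible* compatible units.

These may be random, but they must be jointly independent of the durations. Each request takes the first free eligible unit. Except in Section 6, all compatible units are eligible.

Let $\lambda_t$ be the price of the unit serving $t$, with $\lambda_t=0$ if $t$ is not served. Let $S_j$ be the set of requests that *reach* $j$. These are the requests for which $j$ is eligible and which are not served by a unit earlier in the list.

**Lemma 6.** For every list algorithm and every $x$ satisfying (1),
$$\mathrm{ALG}\ \ge\ \sum_{i,t}x_{it}\;\mathbb E\Big[\lambda_t+\frac1{c_i}\sum_{j\text{ unit of }i}(r_i-p_j)\,\mathbf 1\{t\in S_j\}\Big]. \tag{4}$$

*Proof.* Condition on the order, prices and eligible sets. Give each unit its own independent source of durations.

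Unit $j$ serves exactly those requests of $S_j$ that find it free. By induction along the list, $S_j$ is determined by the sources of the units before $j$. Condition on these sources as well. If $j$ belongs to resource $i$, its number of uses $n_j$ then has expectation $f_i(S_j)$. By (1) and Lemma 5(1),
$$f_i(S_j)\ge\frac1{c_i}\sum_{t\in S_j}x_{it}.$$
Multiply by $r_i-p_j\ge0$ and remove the conditioning:
$$\mathbb E[(r_i-p_j)n_j]\ge\frac1{c_i}\sum_t x_{it}\,\mathbb E\big[(r_i-p_j)\mathbf 1\{t\in S_j\}\big].$$
The total reward is $\sum_t\lambda_t+\sum_i\sum_{j\text{ unit of }i}(r_i-p_j)n_j$. Also $\lambda_t\ge\sum_ix_{it}\lambda_t$. Summing gives (4). ∎

## 3. Proof of Theorem 1

Fix $t$ and $i\in I_t$. Write $p_k=p_{ik}$, and let $S_k$ be the set of requests reaching unit $k$ of resource $i$. Extend (2) to $k=c_i+1$. Then
$$p_1=\alpha_{c_i}r_i,\qquad p_{c_i+1}=0,\qquad p_k-p_{k+1}=\frac{r_i-p_k}{c_i}. \tag{5}$$

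Let $z$ be the smallest $k$ with $t\notin S_k$, and put $z=c_i+1$ if there is none. If $z\le c_i$, then $t$ is served by a unit that precedes unit $z$ in the list, so $\lambda_t\ge p_z$. If $z=c_i+1$, then $\lambda_t\ge0=p_z$.

In every outcome, the expression in brackets in (4) is therefore at least
$$p_z+\sum_{k<z}(p_k-p_{k+1})=p_1=\alpha_{c_i}r_i .$$
Lemma 6 completes the proof. ∎

*Remark.* The proof also covers the original RBA prices $p_k=r_i(1-e^{(k-1-c_i)/c_i})$, with fixed tie-breaking. Here $p_k-p_{k+1}=\beta_i(r_i-p_k)/c_i$, where $\beta_i=c_i(e^{1/c_i}-1)\in[1,1+1/c_i]$. The bracket in (4) is at least $p_1/\beta_i$. So the original RBA is $(1-1/e)/(1+1/c)$-competitive for all distributions.

## 4. Assortments and multi-unit demand

### 4.1 Model and algorithm

Customer $t$ reveals integer demands $b_{it}\ge0$, a downward-closed family of feasible assortments, and choice probabilities $\phi_t(A,i)$. As in [10], removing a resource from an assortment does not lower the choice probability of any remaining resource, and we have an oracle for single-customer assortment optimization.

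A customer who chooses $i$ takes $b_{it}$ units, or all free units if there are fewer, and each unit earns $r_i$. These units may share one duration or have independent durations. Let $\gamma=\min\{c_i/b_{it}:b_{it}>0\}$. The clairvoyant sees a choice only after offering the assortment.

The algorithm is the extension of RBA proposed in [10], with the prices (2). Let $v_{it}$ be the total price of the first $b_{it}$ free units of $i$, or of all its free units if there are fewer. Offer a feasible assortment of in-stock resources that maximizes $\sum_{i\in A}\phi_t(A,i)v_{it}$. Allocate the first free units of the chosen resource.

The requests reaching a unit may now depend on its own durations, so Lemma 6 does not apply. We use both parts of Lemma 5 on blocks of units instead.

### 4.2 Proof of Theorem 2

Let $\varepsilon=(2\ln\gamma/\gamma)^{1/3}$, so $\varepsilon\ge\gamma^{-1/3}$. We may assume $\varepsilon<1/8$, since otherwise the claim is trivial.

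**Step 1: reduction to one resource.** Under the optimal clairvoyant policy, let $q_{it}$ be the probability that $t$ chooses $i$, and let $x_{it}$ be the expected number of units of $i$ given to $t$. Then $\mathrm{OPT}=\sum r_ix_{it}$, we have $x_{it}\le b_{it}q_{it}$, and $x$ satisfies the capacity constraints in (1).

For $b_{it}>0$, let $Z_{it}$ be the index of the algorithm's $b_{it}$-th free unit of $i$ when $t$ arrives. Put $Z_{it}=c_i+1$ if there is no such unit. Then $v_{it}\ge b_{it}\,p_{i,Z_{it}}$. Pairs with $b_{it}=0$ have $x_{it}=0$ and are omitted below.

Let $\lambda_t$ be the total price of the units given to $t$. Removing out-of-stock resources from an assortment cannot lower its value, so the algorithm's assortment is optimal among all feasible ones. The vector $(q_{it})_i$ is a fixed convex combination of the vectors $\phi_t(A,\cdot)$. Hence
$$\mathbb E\lambda_t\ge\sum_iq_{it}\,\mathbb E v_{it}\ge\sum_ix_{it}\,\mathbb E\,p_{i,Z_{it}}. \tag{6}$$

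Fix a resource with some positive demand and drop its index. For the rest of this section, $c$ denotes its capacity. Put $X=\sum_tx_t$ and $b=\max_tb_t$, so that $c\ge\gamma b\ge\gamma$. Let $n_k$ be the number of uses of unit $k$, and let
$$w_k=p_k-p_{k+1}=(r-p_k)/c .$$
The $w_k$ increase with $k$ and are at most $r/c$. We will prove
$$\sum_tx_t\,\mathbb E\sum_{k<Z_t}w_k\ \le\ \sum_k(r-p_k)\,\mathbb En_k+7\varepsilon rX. \tag{7}$$

This suffices. Since $p_{Z_t}=\alpha_cr-\sum_{k<Z_t}w_k$, inequality (7) says
$$\sum_tx_t\,\mathbb Ep_{Z_t}+\sum_k(r-p_k)\,\mathbb En_k\ge(\alpha_c-7\varepsilon)rX\ge(1-1/e-8\varepsilon)rX .$$
By (6), the left sides sum over resources to at most ALG.

**Step 2: blocks.** Let $m=\lceil\varepsilon c\rceil$. Then $m\le2\varepsilon c$ and $\varepsilon m\ge\varepsilon^2\gamma b\ge b$. Form the blocks
$$B_h=\{(h-1)m+1,\dots,hm\},\qquad h=1,\dots,\lfloor c/m\rfloor,$$
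and let $\omega_h$ be the smallest $w_k$ in $B_h$. Call a block *crowded at $t$* if fewer than $b$ of its units are free when $t$ arrives.

Every block contained in $\{1,\dots,Z_t-1\}$ is crowded at $t$. These blocks cover all but fewer than $m$ of the indices below $Z_t$. Since $w$ is increasing, replacing each $w_k$ by the minimum in its block loses at most $mr/c$ in total. Thus
$$\sum_{k<Z_t}w_k\le\sum_hm\,\omega_h\,\mathbf 1\{B_h\text{ crowded at }t\}+4\varepsilon r. \tag{8}$$

**Step 3: one block.** Fix a block $B$. Let $y_s\in[0,b]$ be the random number of its units given to customer $s$, and let
$$G=\{t:L_y(t)\ge(1-2\varepsilon)m\}.$$
Lemma 5 holds for every set and every vector, so it applies to each realization of $G$ and $y$. Applying part 1 to $x$ and part 2 to $y$ gives
$$(1-2\varepsilon)m\,x(G)\le(1-2\varepsilon)m\,c\,f(G)\le c\sum_{k\in B}n_k. \tag{9}$$

Next we show that, for each fixed $t$,
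$$\Pr[B\text{ crowded at }t,\ t\notin G]\le\varepsilon. \tag{10}$$
For $s<t$, let $Y_s\in[0,b]$ count the units of $B$ that customer $s$ still holds when $t$ arrives. Condition on everything up to the choice of customer $s$, including the full durations of all earlier uses. The conditional mean of $Y_s$ is $K(s,t)y_s$. Put $\eta=\varepsilon/2$. By convexity, the conditional mean of $e^{\eta Y_s/b}$ is at most $\exp\big((e^\eta-1)K(s,t)y_s/b\big)$. Iterating over $s$ gives $\mathbb E\,e^{W}\le1$, where
$$W=\frac1b\Big(\eta\sum_{s<t}Y_s-(e^\eta-1)\sum_{s<t}K(s,t)y_s\Big).$$
On the event in (10), the first sum is at least $m-b\ge(1-\varepsilon)m$, and the second is at most $(1-2\varepsilon)m$. Since $e^\eta-1\le\eta+\eta^2$, on this event
$$W\ge\frac{(\eta\varepsilon-\eta^2)m}{b}\ge\frac{\varepsilon^3\gamma}{4}=\frac{\ln\gamma}2 .$$
Markov's inequality bounds its probability by $\gamma^{-1/2}\le\varepsilon$, which proves (10).

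Combining (9), (10) and $x(G)\le X$ gives
$$m\sum_tx_t\Pr[B\text{ crowded at }t]\le c\sum_{k\in B}\mathbb En_k+3\varepsilon mX .$$
Multiply this inequality for $B=B_h$ by $\omega_h$ and sum over $h$. We have $c\,\omega_h\le r-p_k$ for $k\in B_h$, and $\sum_hm\,\omega_h\le r$. Together with (8), this proves (7). ∎

## 5. Proof of Theorem 3

Each unit $j$ of resource $i$ draws an independent uniform $U_j\in[0,1]$ and takes the price $p_j=r_i(1-e^{U_j-1})$. Units are listed by decreasing price. This is Perturbed Greedy [1], and we follow the gain-sharing argument of [8]. That argument needs a monotonicity property: deleting a unit never raises $\lambda_t$. We construct a coupling under which this holds.

**The coupling.** For a unit $l$ with kernel $K$ and for $s\le t<T$, put
$$\pi_l(s,t)=K(s,t+1)/K(s,t),$$
with $\pi_l(s,t)=1$ if $K(s,t)=0$. The DFR property makes $\pi_l(s,t)$ nonincreasing in $s$. For the last value $s=t$, put $h=a_{t+1}-a_t$ and use $\pi_l(t,t)=\bar F(h)\le\bar F(h)/\bar F(0)$. (If $\bar F(0)=0$, all earlier values equal $1$.)

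Draw independent uniforms $V_{lt}\in[0,1)$. A use of $l$ that began at request $s$ and is present just after request $t$ survives to request $t+1$ exactly when $V_{lt}<\pi_l(s,t)$. This generates the correct law of returns.

Fix a unit $j$. Run the algorithm with and without $j$, using the same $U$'s and $V$'s. Primes refer to the run without $j$. For $l\ne j$, let $\sigma_l$ be the index of the request currently holding $l$, with $\sigma_l=\infty$ if $l$ is free. We claim that at all times
$$\sigma_l\ge\sigma_l'\qquad\text{for all }l\ne j. \tag{11}$$
In particular, a unit that is free in the primed run is free in the full run. The claim holds initially, and both kinds of step preserve it.

- *Returns.* If the use of $l$ survives in the full run, then $V_{lt}<\pi_l(\sigma_l,t)\le\pi_l(\sigma'_l,t)$, so the use in the primed run survives too. Otherwise $\sigma_l=\infty$ afterwards.
- *Assignments.* Suppose the full run gives $t$ to $l\neq j$, so that $\sigma_l$ becomes $t$. If $l$ is busy in the primed run, then $\sigma_l'<t$. If $l$ is free there, it is also the first free compatible unit there, so $\sigma_l'$ becomes $t$. For every other unit, $\sigma$ is unchanged and $\sigma'$ can only decrease.

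**The bound.** Let $j$ belong to $i\in I_t$. By (11), $\lambda_t\ge\lambda_t'$. The units before $j$ behave identically in the two runs, so $p_j>\lambda'_t$ implies $t\in S_j$. Moreover, $\lambda_t'$ is independent of $U_j$.

For any fixed $\lambda\ge0$, direct integration gives
$$\mathbb E\big[(r_i-p_j)\mathbf 1\{p_j>\lambda\}\big]=\big((1-1/e)r_i-\lambda\big)^+ .$$
Conditioning on $\lambda'_t$, we obtain
$$\mathbb E\big[\lambda_t+(r_i-p_j)\mathbf 1\{t\in S_j\}\big]\ge(1-1/e)\,r_i .$$
Average over the units of $i$ and apply Lemma 6. ∎

## 6. Proof of Theorem 4

For general distributions the coupling of Section 5 is not available. We compensate by sometimes reserving a request for a particular unit.

Assume all rewards equal $1$. Treat each unit as a separate resource of capacity one. This does not lower LP, because $x_{it}$ can be split equally among the units. From now on, $I_t$ is a set of units.

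### 6.1 Prices

Put $\ell=1/(3e^2)$ and $\rho=\frac12+\frac\ell2$. Define $g$, and its running average $\bar g(u)=\frac1u\int_0^ug$, by $g(u)=\bar g(u)=2/3$ for $u\le1/e$ and
$$g(u)=\frac12-\frac{\ell\,(\frac12+\ln u)}{u^2},\qquad \bar g(u)=\frac12+\frac{\ell\,(\frac32+\ln u)}{u^2}\qquad(1/e\le u\le1).$$
The two pieces agree at $u=1/e$, and differentiation confirms $(u\bar g)'=g$. Let $p=1-g$. Then, for $0<u\le 1$,
$$\tfrac13\le g(u),\,\bar g(u),\,p(u)\le\tfrac23,\qquad \bar g(u)-p(u)\le\frac{\ell}{u^2},\qquad \bar g(1)-\ell=\rho. \tag{12}$$

Each unit draws an independent uniform $U_j\in[0,1]$ and has price $p(U_j)$. Units are listed by decreasing $U_j$.

### 6.2 The algorithm

A *rule* for request $t$ is a pair $R=(j,v)$ with $j\in I_t$ and $v\in[0,1]$. Under this rule, a unit $l\in I_t$ is eligible unless $U_j<U_l<v$. When $v=0$, all compatible units are eligible, whatever $j$ is. Requests with $I_t=\emptyset$ are ignored.

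Request $t$ draws its rule from a distribution $\mu_t$, independently of all other randomness. The distribution $\mu_t$ will depend only on the duration laws and the first $t$ requests. The result is an online list algorithm.

Suppose $\mu_1,\dots,\mu_{t-1}$ have been chosen. For $j\in I_t$, define
$$H_j(R)=\mathbb E\big[\lambda_t+g(U_j)\mathbf 1\{t\in S_j\}\big]$$
when request $t$ uses rule $R$. The expectation is over all priorities, durations and earlier rules. It does not depend on later requests.

We choose $\mu_t$ so that $\mathbb E_{R\sim\mu_t}H_j(R)\ge\rho$ for every $j\in I_t$. Lemma 6 then gives $\mathrm{ALG}\ge\rho\,\mathrm{LP}$. It remains to show that such a $\mu_t$ exists.

### 6.3 A two-unit inequality

Put $v(1/2)=0$. For $1/2<\zeta<1$, let $v(\zeta)$ be the largest $u\in(0,1]$ with $\zeta\bar g(u)\ge p(u)$. It exists by continuity, since $u=1/e$ qualifies. Writing $v=v(\zeta)$, in both cases we have
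$$\zeta\bar g(u)\le p(u)\ \text{ for }u>v,\qquad \zeta\bar g(v)\ge p(v)\ \text{ if }v>0. \tag{13}$$

**Lemma 7.** Let $j,l\in I_t$ be distinct, let $\zeta\in[1/2,1)$, and let $R=(j,v(\zeta))$. Then $\zeta H_j(R)+(1-\zeta)H_l(R)\ge\rho$.

*Proof.* The left side equals $\bar g(1)-\mathbb E\Delta$, where
$$\Delta=\zeta g(U_j)\mathbf 1\{t\notin S_j\}+(1-\zeta)g(U_l)\mathbf 1\{t\notin S_l\}-\lambda_t .$$
By (12), it suffices to show $\mathbb E\Delta\le\ell$.

Condition on the earlier rules and on all duration sources. Reveal the priorities by lowering a level $u$ from $1$ to $0$. When a unit is revealed, its eligibility for each request is known, because this depends only on its own priority and on which units were revealed before it. Hence the requests it serves are also known at that moment.

Let $\tau$ be the priority of the unit serving $t$, with $\tau=0$ if there is none. Then $\tau$ and $\sigma=\max(\tau,v)$ are stopping levels for this process. At a stopping level, the unrevealed priorities are independent and uniform below that level.

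Let $B=\{U_j<\sigma,\ U_l<\sigma\}$. This event is known at level $\sigma$, and hence also at level $\tau$. As $u$ decreases, $u^{-2}\mathbf 1\{U_j<u,\,U_l<u\}$ is a nonnegative martingale starting at $1$. Optional stopping gives
$$\mathbb E[\sigma^{-2};B]\le1. \tag{14}$$

*On $B$.* Condition on the information at level $\sigma$. Up to a null event there are two cases.

- If $\tau>v$, the request reaches neither unit. The conditional mean of $\Delta$ is $\bar g(\sigma)-p(\sigma)$.
- If $\tau<v$, then $\sigma=v>0$, and the rule ensures that the request reaches $j$. The conditional mean of $\Delta$ is at most $(1-\zeta)\bar g(v)$. By (13), this is at most $\bar g(\sigma)-p(\sigma)$.

By (12) and (14), $\mathbb E[\Delta;B]\le\ell$.

*Off $B$.* Both $j$ and $l$ are eligible, and at most one of $U_j,U_l$ is below $\tau$. Condition on the information at level $\tau$.

- If neither is below $\tau$, the request reaches both units, so $\Delta\le0$.
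- If only $U_l<\tau$, the conditional mean of $\Delta$ is $(1-\zeta)\bar g(\tau)-p(\tau)\le\frac12\cdot\frac23-\frac13=0$.
- If only $U_j<\tau$, then $\tau>v$ almost surely, since the serving unit is eligible. The conditional mean of $\Delta$ is $\zeta\bar g(\tau)-p(\tau)$, which is at most $0$ by (13).

Thus $\mathbb E[\Delta;B^c]\le0$, and so $\mathbb E\Delta\le\ell$. ∎

### 6.4 Existence of $\mu_t$

The rules $(j,v)$ and $(j,v')$ have the same effect unless some priority lies between $v$ and $v'$. So the vector $H(R)\in\mathbb R^{I_t}$ is continuous in $v$, and the convex hull of all such vectors is compact.

We need this hull to meet $[\rho,\infty)^{I_t}$. By the separating hyperplane theorem, it suffices to find, for each probability vector $z$ on $I_t$, a rule $R$ with $z\cdot H(R)\ge\rho$. Let $\mathbf e_j$ denote the unit vectors.

- If all $z_j\le1/2$, then $z$ is a convex combination of vectors $(\mathbf e_j+\mathbf e_l)/2$ with $j\ne l$, since these are the vertices of that polytope. Take $v=0$ and apply Lemma 7 with $\zeta=1/2$ to each pair.
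- If some $z_j=\zeta\in(1/2,1)$, then $z$ is a convex combination of the vectors $\zeta\mathbf e_j+(1-\zeta)\mathbf e_l$ with $l\ne j$. Take $R=(j,v(\zeta))$ and apply Lemma 7.
- If some $z_j=1$, take $R=(j,1)$. The request then reaches $j$ almost surely, so $H_j(R)\ge\bar g(1)\geq\rho$.

This proves Theorem 4. ∎

## 7. What remains open

Theorem 1 settles the deterministic matching problem. It also determines the best randomized ratio to within $1/(2ec)$. We do not know whether randomization attains exactly $1-1/e$ for all distributions at finite capacity. For $c=1$ with unequal rewards and general distributions, the bound of [3] remains the best known. It is also open whether a loss of $O(1/\gamma)$ is attainable for assortments.
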